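\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\bb}{\mathfrak b}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[Normal forms and rigidity in higher dimensions]{Normal forms at hyperbolic Reeb orbits and rigidity of geodesic flows in higher dimensions}
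\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a smooth normal form for a contact form near a hyperbolic Reeb orbit, in any dimension and with any resonances. Its quartic part assigns one real number to each closed geodesic of a strictly $1/4$-pinched negatively curved manifold. Assuming that one closed geodesic satisfies a further spectral pinching condition, we prove that these numbers all vanish if and only if the curvature is constant. In particular, a closed manifold with curvature in $(-25/16,-1]$ has constant curvature if and only if all its closed geodesics are linearizable.
\end{abstract}
\maketitle

\section{Introduction}

Erchenko, Vinhage and Yang \cite{EVY} put a contact form on a $3$-manifold in the form $\theta(xy)\,dt+\frac12(x\,dy-y\,dx)$ near a hyperbolic Reeb orbit. Using results of Hurder--Katok \cite{HK} and Ghys \cite{Gh}, they deduced that a closed negatively curved surface has constant curvature exactly when every closed geodesic has a section whose return time is constant up to fourth order. We extend the normal form to all dimensions, and we use it to prove the rigidity statement for pinched manifolds of every dimension. (See Section~\ref{sec:forms} for definitions. Smooth means $C^\infty$.)

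\begin{introthm}\label{A}
Let $\gamma$ be a hyperbolic periodic Reeb orbit of a smooth contact form $\alpha$ on a manifold of dimension $2n+1$.
\begin{enumerate}
\item There are smooth coordinates in a neighborhood of $\gamma$ in which $\alpha$ is a resonance form $\theta(x,y)\,dt+\frac12\sum(x_i\,dy_i-y_i\,dx_i)$.
\item Two contact forms are related by pullback near such orbits if and only if the periods agree and the Poincar\'e maps are formally symplectically conjugate.
\end{enumerate}
\end{introthm}

This covers Jordan blocks and negative multipliers. By (2), the germ of a resonance form depends on $\theta$ only through its Taylor series; the opposite was expected in \cite[Section~5]{EVY}.

Let $a(\gamma)\le b(\gamma)$ be the smallest and largest moduli of the unstable multipliers of $\gamma$. When $b(\gamma)<a(\gamma)^2$, we define the \emph{scalar Birkhoff invariant}
\[
\bb(\gamma)=\Delta^2\theta(0),\qquad \Delta=\sum_i\partial_{x_i}\partial_{y_i}.
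\]
For $n=1$ it is $-2$ times the Anosov class. For the flows considered below, Lemma~\ref{period} shows that it does not depend on the coordinates. Our main result is the following.

\begin{introthm}\label{B}
Let $N$ be a closed connected smooth Riemannian manifold of dimension at least $3$ with sectional curvature in $(-4,-1]$. Assume that some closed geodesic $\gamma_0$ satisfies $b(\gamma_0)^4<a(\gamma_0)^5$. The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $N$ has constant curvature.
\item The Poincar\'e map of every closed geodesic is smoothly linearizable.
\item Every closed geodesic has a section whose return time is a constant plus $o(|z|^4)$.
\item $\bb(\gamma)=0$ for every closed geodesic $\gamma$.
\item There is $f\in C^\infty(T^1N)$ with $\bb(\gamma)=\int_\gamma f$ for every closed geodesic $\gamma$.
\end{enumerate}
\end{introthm}

If the curvature lies in $(-25/16,-1]$, then every closed geodesic satisfies the condition on $\gamma_0$, by comparison of Jacobi fields.

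\begin{introcor}\label{C}
Conditions (a)--(e) are equivalent for every closed connected manifold of dimension at least $3$ with sectional curvature in $(-25/16,-1]$.
\end{introcor}

We do not know whether the pinching hypotheses can be removed. The exponent $5/4$ comes from an error estimate in Lemma~\ref{Winv}.

Theorem~\ref{A} is a short consequence of the symplectic Sternberg theorem \cite{BLW} and of the choice of section made in \cite{EVY}. For related formal and smooth normal forms see \cite{Gu,Ch}. The main new content of this paper is Theorem~\ref{B}.

For surfaces, the Anosov class is the only obstruction to smoothness of the Anosov splitting \cite{HK}. In higher dimensions the obstruction to $C^2$ regularity at a closed orbit is a tensor, and $\bb$ is only its double trace. Periodic obstructions to regularity were studied by Hasselblatt \cite{Has1}. The higher-dimensional rigidity theorems closest to ours assume either regularity of the splitting \cite{Kan,BFL,Ham} or conditions on the linear parts of the Poincar\'e maps \cite{Bu}. The recent preprint \cite{OA} on Katok's entropy conjecture is of the second kind. It needs no pinching and also uses Cartan's structure theory, but we do not rely on it. We know of no earlier result in these dimensions that derives rigidity from the vanishing of Birkhoff invariants. Expansions along homoclinic orbits, and the comparison of an invariant bundle with a smooth template, are used for $3$-dimensional flows in \cite{DSLVY,GLR,Go}. We borrow both ideas.

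\subsection*{Organization of the paper and outline of proofs}
Section~\ref{sec:forms} defines resonance forms and lists the results we quote. Section~\ref{sec:normal} proves Theorem~\ref{A}.

In Section~\ref{sec:cocycle} we represent $\bb$ by two cocycles, one smooth along stable leaves and one smooth along unstable leaves. They are related by the coboundary of a function whose main term is a pairing of the first derivatives of $E^s$ and $E^u$. In Section~\ref{sec:foliations} we work in the normal form at one orbit with $a<b$. There (e) forces the extremal components of these two derivatives to be orthogonal. We also show that their nonlinear parts span subspaces invariant under an irreducible holonomy group. In Section~\ref{sec:rigidity} we show that these facts are compatible only if the splitting is smooth.

\section{Resonance forms and their applications}\label{sec:forms}

On $\R^{2n}=\{z=(x,y)\}$ let $\lambda_0=\frac12\sum(x_i\,dy_i-y_i\,dx_i)$ and $X_H=(\partial_yH,-\partial_xH)$. We call $\{y=0\}$ and $\{x=0\}$ the unstable and stable axes.

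\begin{definition}
Let $S=\diag(A_s,A_s^{-T})$, where $A_s\in GL(n,\R)$ is semisimple with all eigenvalues outside the unit circle. Let $C_S$ be the quotient of $\R\times\R^{2n}$ by $(t+1,z)\sim(t,Sz)$. A \emph{resonance form} is the germ along $\{z=0\}\subset C_S$ of
\[
\alpha_\theta=\theta(z)\,dt+\lambda_0,
\]
where $\theta$ is smooth, $\theta\circ S=\theta$, $\theta(0)>0$, and the linear part of $X_\theta$ is nilpotent.
\end{definition}

If $n=1$, $A_s=e^\chi$ and $\theta$ is a function of $xy$, the coordinates $(e^{\chi t}x,e^{-\chi t}y)$ give the form of \cite{EVY}, with $\theta+\chi xy$ in place of $\theta$.

\subsection{Preliminaries}
Let $(\varphi^t)$ be a Reeb flow. Let $\Sigma$ be a local section at a periodic orbit, with Poincar\'e map $F$ and return time $r$. Then
\begin{equation}\label{dr}
dr=F^*(\alpha|_\Sigma)-\alpha|_\Sigma .
\end{equation}
\emph{Sliding} $\Sigma$ by a function $u$ means replacing it by $\{\varphi^{u(z)}(z)\}$. This keeps $F$, adds $du$ to $\alpha|_\Sigma$, and adds $u\circ F-u$ to $r$.

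Besides the Liv\v sic theorem and Journ\'e's lemma \cite{Jo}, we use the following results.

\begin{theorem}[\cite{BLW}]\label{BLW}
Two smooth symplectic germs with a hyperbolic fixed point and the same Taylor series are conjugate by a smooth symplectic germ.
\end{theorem}

\begin{theorem}[Cartan; see \cite{GQS}]\label{Cartan}
An irreducible Lie subalgebra of $\mathfrak{gl}(n,\mathbb C)$ containing a matrix of rank one either contains $\mathfrak{sl}(n,\mathbb C)$, or is $\mathfrak{sp}$ or $\mathfrak{csp}=\mathfrak{sp}\oplus\mathbb C$ for some symplectic form, with $n\ge4$.
\end{theorem}

\begin{theorem}[\cite{BFL,BCG}]\label{BFL}
A closed negatively curved manifold of dimension at least $3$ with smooth Anosov splitting is locally symmetric.
\end{theorem}

\begin{theorem}\label{Butler}
Let $N$ be closed, of dimension at least $3$, with curvature in $(-4,-1]$. Let $m$ be the equilibrium state of a H\"older potential, and let $\lambda_-(m)\le\lambda_+(m)$ be its extremal Lyapunov exponents on $E^u$.
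\begin{enumerate}
\item If $\lambda_-(m)=\lambda_+(m)$, then $N$ has constant curvature \cite[Theorem~1.2]{Bu}.
\item The pair $(\lambda_-(m),\lambda_+(m))$ is a limit of the corresponding pairs of closed geodesics (\cite{Kal}; see \cite{Bu} for flows).
\end{enumerate}
\end{theorem}

\subsection{Dynamical data from normal forms}
Write $\theta_j$ for the homogeneous Taylor components of $\theta$, and $\tau=\theta(0)$. For a smooth function, $O(|x|^i|y|^j)$ denotes a smooth combination of monomials of bidegree $(i,j)$.

\begin{proposition}\label{data}
Let $\alpha_\theta$ be a resonance form.
\begin{enumerate}
\item The section $\{t=0\}$ has Poincar\'e map $F=S\circ\exp X_\theta$, with $DF(0)=\diag(A,A^{-T})$ for some $A$ with semisimple part $A_s$. Its return time is
\[
r=\int_0^1\big(\theta-\tfrac12z\cdot\nabla\theta\big)\circ\exp(tX_\theta)\,dt .
\]
\item If $b<a^2$, then $\theta=\tau+\theta_2+O(|x|^2|y|^2)$, with $\theta_2$ of bidegree $(1,1)$. In particular $F$ and $\exp(tX_\theta)$ preserve the axes and are linear on them.
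\item If $b^2<a^3$, then $F=(Ax+f_1,A^{-T}y+f_2)$, where
\[
f_1=Q(x)A^{-T}y+O(|x|^3|y|^2),\qquad f_2=O(|x||y|^2),
\]
and $Q$ is an $S$-equivariant quadratic map into symmetric matrices.
\end{enumerate}
\end{proposition}

\begin{proof}
The field $\partial_t+X_\theta$ spans $\ker d\alpha_\theta$, and $\alpha_\theta$ takes the value $\theta-\frac12z\cdot\nabla\theta$ on it. This gives (1).

The derivative $\partial_y^j\theta(x,0)$ is a smooth $S$-equivariant function of $x$. Rescaling by $A_s^{-k}$ shows that it equals its Taylor polynomial of sufficiently high degree. Its monomials of degree $i$ satisfy $a^i\le b^j$ and $a^j\le b^i$. If $b<a^2$, this forces $i=j$ for $j\le1$. If $b^2<a^3$, it also forces $i=j$ for $j=2$. The same holds with $x$ and $y$ exchanged. This proves (2), and in case (3) it gives $\theta=\tau+\theta_2+\theta_4+O(|x|^3|y|^3)$. Integrating $X_\theta$ yields (3).
\end{proof}

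\begin{lemma}\label{easy}
If a Poincar\'e map of $\gamma$ is smoothly linearizable, then some section has constant return time. If $b<a^2$ and some section has return time $\tau+o(|z|^4)$, then $\Delta^2\theta(0)=0$.
\end{lemma}

\begin{proof}
Suppose $F$ is linear, and let $\omega=d\alpha|_\Sigma$. The radial primitive of $\omega-\omega(0)$ is $F$-invariant, so Moser's isotopy commutes with $F$. Hence $F$ is linear in Darboux coordinates. Slide the section so that $\alpha|_\Sigma=\lambda_0$. Then $dr=0$ by \eqref{dr}.

For the second claim, work in the normal form. We have $r+u\circ F-u=\tau+o(|z|^4)$ for some $u$. By Proposition~\ref{data}, $r=\tau+r_4+O(|z|^5)$ with $\Delta^2r_4=-\Delta^2\theta_4$. Also $F=DF(0)\circ\exp X_K+O(|z|^4)$ with $K$ quartic. The terms of degree at most three give $u_1=u_3=0$ and $u_2\circ DF(0)=u_2$, so $u_2$ has bidegree $(1,1)$. In degree four,
\[
r_4+u_4\circ DF(0)-u_4+X_Ku_2=0 .
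\]
The operator $\Delta$ is invariant under all maps $\diag(\ell,\ell^{-T})$. So $\Delta^2$ kills $u_4\circ DF(0)-u_4$ and $X_Ku_2=-X_{u_2}K$. Hence $\Delta^2\theta_4=0$.
\end{proof}

\begin{remark}
In dimension $3$, constant return time implies linearizability \cite{EVY}. This fails in dimension $5$. The cotangent lift of $(x_1,x_2)\mapsto(2x_1,4x_2+x_1^2)$ preserves $\sum y_i\,dx_i$. It is therefore the Poincar\'e map of a Reeb flow with return time $1$, but it is not smoothly linearizable.
\end{remark}

\section{Normal form for a contact form near a hyperbolic Reeb orbit}\label{sec:normal}

\begin{proof}[Proof of Theorem~\ref{A}]
In (2), necessity is clear. Conversely, Borel's theorem applied to a generating function realizes the formal conjugacy by a smooth symplectic germ. Theorem~\ref{BLW} then gives a smooth symplectic conjugacy $\psi\colon\Sigma_1\to\Sigma_2$.

The form $\psi^*\alpha_2-\alpha_1|_{\Sigma_1}$ is closed. After sliding $\Sigma_1$, we may assume that it is zero. By \eqref{dr} and the equality of periods, $r_2\circ\psi=r_1$. So $\varphi_1^t(z)\mapsto\varphi_2^t(\psi(z))$ is a well-defined diffeomorphism between neighborhoods of the orbits. It pulls $\alpha_2$ back to $\alpha_1$, because in flow coordinates $\alpha_i=dt+\alpha_i|_{\Sigma_i}$.

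For (1), choose Darboux coordinates with $DF(0)=\diag(A,A^{-T})$ and $A$ expanding. Let $S$ be the semisimple part of $DF(0)$. Conjugation by $\exp X_G$, with $G$ homogeneous of degree $k+1$, changes the $k$-jet of $F$ by the Hamiltonian $\pm(G-G\circ DF(0))$. This operator is invertible on the sum of the eigenspaces of $S$ with eigenvalue different from $1$. By induction on $k$, a formal symplectic change makes $F$ commute with $S$. The formal map $S^{-1}F$ has unipotent linear part, so it is the exponential of a unique formal vector field with nilpotent linear part. By uniqueness this field is symplectic and $S$-invariant. Thus $F=S\circ\exp X_{\hat H}$ formally, with $\hat H\circ S=\hat H$ and $\hat H(0)=0$.

Since $S$ is semisimple, its invariant polynomials are generated by finitely many homogeneous ones $I_1,\dots,I_m$. Write $\hat H=\hat G(I_1,\dots,I_m)$, and choose a smooth $G$ with Taylor series $\hat G$. Put $\theta=\tau+G(I_1,\dots,I_m)$, where $\tau$ is the period of $\gamma$. By Proposition~\ref{data}(1) and part (2), $\alpha$ is a pullback of $\alpha_\theta$.
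\end{proof}

\section{The scalar Birkhoff invariant as a cocycle}\label{sec:cocycle}

From now on $N$ is closed and connected, has dimension $n+1\ge3$, and has curvature in $(-4,-1]$. Let $X$ generate the geodesic flow on $M=T^1N$. There are $C$ and $\kappa<2$ such that
\begin{equation}\label{rates}
C^{-1}e^t|v|\le|D\varphi^tv|\le Ce^{\kappa t}|v|\qquad(v\in E^u,\ t\ge0),
\end{equation}
and similarly for $E^s$. Hence $b<a^2$ for every closed geodesic, and $E^s,E^u$ are $C^1$ \cite{Has1}.

We project along the flow to identify $\ker\alpha$ with the tangent bundle of a section. In the same way, local strong leaves are identified with the leaves of two Lagrangian foliations of the section.

\emph{A prime always denotes the object obtained by exchanging stable and unstable, and $x$ and $y$.} Each statement below has a primed version with the same proof.

\subsection{Connections along the leaves}
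Call an object \emph{leafwise smooth} if it is smooth along weak stable leaves and all its derivatives along them are H\"older on $M$. For example, $E^s$ is leafwise smooth.

\begin{lemma}\label{leafwise}
The first derivative of $E^s$ is leafwise smooth.
\end{lemma}

\begin{proof}
Call this derivative $Y$. Differentiating the invariance of $E^s$ under $\varphi^t$ gives $Y=\mathcal L(Y\circ\varphi^t)+Y_0$. Here $\mathcal L$ and $Y_0$ depend smoothly on the point and on $E^s$, so they are leafwise smooth. By \eqref{rates}, $\|\mathcal L\|\le C^3e^{(\kappa-2)t}<1$ for large $t$. Iteration expresses $Y$ as a series. The leafwise derivatives of $\varphi^{kt}$ are bounded in $k$, so each leafwise derivative of the $k$-th term decays exponentially. Its H\"older norm grows at most exponentially, so the sum is H\"older with some smaller exponent.
\end{proof}

In a Darboux chart write
\[
E^s=\{\dot x=B\dot y\},\quad E^u=\{\dot y=B'\dot x\},\quad T=\partial_xB,\quad T'=\partial_yB' .
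\]
The matrices $B,B'$ are symmetric. With $V=\R^n$ the $x$-space, $T$ takes values in $\TT=V^*\otimes\Sym^2V$ and $T'$ in $\TT^*$. We write $\langle\cdot,\cdot\rangle$ for natural pairings, and $\tr T\in V$ for the contraction $\sum_jT^{ij}_j$.

The stable leaf through $(x,0)$ is a graph $y\mapsto(\sigma(x,y),y)$ with $\partial_y\sigma=B(\sigma,y)$. Thus $J=\partial_x\sigma$ solves $\partial_{y_j}J^i=\sum_kT^{ij}_kJ^k$. In particular it is smooth in $y$, with derivatives continuous in $x$.

The linearized holonomy $J$ defines a flat connection on the normal bundle of each stable leaf, and this bundle is dual to $E^s$. So stable leaves carry a flat, flow-invariant connection $\nabla$, the restriction of Kanai's connection \cite{Kan}. Its Christoffel symbols in the coordinates $y$ are the $T^{ij}_k$.

Two Lagrangians transverse to $E^s$ differ by an element of $\Sym^2E^s$. In the chart,
\begin{equation}\label{diff}
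\{\dot y=Z_0\dot x\}-\{\dot y=0\}=Z_0(1-BZ_0)^{-1}.
\end{equation}
For a section $Z$ of $\Sym^2E^s$ along a leaf, let $\D Z$ be its double divergence for $\nabla$. At a point where $Z$ vanishes together with either $T$ or $\partial_yZ$, we have
\begin{equation}\label{divdiv}
\D Z=\sum_{i,j}\partial_{y_i}\partial_{y_j}Z_{ij}.
\end{equation}

\subsection{Two cocycles}
Fix smooth Lagrangian subbundles $P,P'\subset\ker\alpha$, transverse to $E^s$ and $E^u$ respectively. Define functions $c,c'$ on $M$ by
\[
\int_0^tc\circ\varphi^s\,ds=\D(\varphi^{t*}P-P),\qquad
\int_0^tc'\circ\varphi^s\,ds=\D'(\varphi^{t*}P'-P').
\]
By Lemma~\ref{leafwise}, $c$ is leafwise smooth, and $c'$ is so along weak unstable leaves. In a Darboux chart we write $P_0=\{\dot y=0\}$ and $P_0'=\{\dot x=0\}$.

\begin{lemma}\label{period}
For every closed geodesic $\gamma$ and every resonance form at $\gamma$, we have $\int_\gamma c=\Delta^2\theta(0)$. Moreover $T=0$ on the stable axis and $T'=0$ on the unstable axis.
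\end{lemma}

\begin{proof}
Since $F$ is linear on the stable axis, $T(0,y)$ is a continuous $F$-invariant tensor field there. Iterating $F$ and using $b<a^2$ shows that it vanishes.

Changing $P$ changes $c$ by a coboundary, so $\int_\gamma c=\D(F^*P_0-P_0)(0)$. The map $S$ preserves $P_0$. The flow $G^t=\exp(tX_\theta)$ is linear on the stable axis, so it commutes with $\D$ there. Along this axis $\frac d{dt}G^{t*}P_0=G^{t*}(\partial_x^2\theta)$. Integrating over $[0,1]$ gives $\Delta^2\theta(0)$.
\end{proof}

Call a Darboux chart $\psi$ centered at $q$ \emph{adapted} if $B$, $B'$ and their first derivatives vanish at the origin. Such charts exist. A linear change makes $B(0)=B'(0)=0$. Then $\partial_yB(0)$ and $\partial_xB'(0)$ are totally symmetric, since the leaves are Lagrangian. So there is a unique cubic form $K$ for which $\partial_y^2K$ and $-\partial_x^2K$ are the linear parts of $B$ and $B'$, and we compose with $\exp X_K$.

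Let $P_\psi,P'_\psi$ be the coordinate fields of an adapted chart, and set
\[
\Psi(P,P')(q)=\D(P_\psi-P)(q)+\D'(P'_\psi-P')(q).
\]

\begin{lemma}\label{Psi}
The function $\Psi(P,P')$ is continuous and does not depend on the adapted charts. It satisfies $X\Psi(P,P')=-c-c'$. In a Darboux chart, near a point where $B=B'=0$,
\[
\Psi(P_0,P_0')=\pm\big(\langle T,T'\rangle+2\langle\tr T,\tr T'\rangle\big)
+O\big(|B|+|B'|+|\partial_y^2\sigma|+|\partial_x^2\sigma'|\big).
\]
The sign is universal, and $\sigma,\sigma'$ describe the leaves through the point of evaluation.
\end{lemma}

\begin{proof}
Two adapted charts differ by $\diag(\ell,\ell^{-T})\circ\exp X_K+O(|z|^4)$ with $K$ quartic. Modulo terms of order three, this changes $P_\psi$ by $-\partial_x^2K$ and $P'_\psi$ by $\partial_y^2K$. By \eqref{divdiv}, the two terms of $\Psi$ change by $-\Delta^2K$ and $\Delta^2K$. So $\Psi$ is well defined. Invariance of the construction gives $\Psi(P,P')\circ\varphi^t=\Psi(\varphi^{t*}P,\varphi^{t*}P')$, and hence the formula for $X\Psi$.

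Use the adapted charts constructed above. Then $\Psi(P_0,P_0')$ is a smooth function of $B,B',\partial_y^2\sigma,\partial_x^2\sigma',T,T'$ and finitely many further derivatives of $\sigma,T,\sigma',T'$ along their leaves. All of these are continuous and bounded. So $\Psi$ is continuous, and it suffices to evaluate this function when its first four arguments vanish. Translate the point to the origin and put
\[
K=\tfrac12\sum T^{ij}_kx_ky_iy_j,\qquad K'=-\tfrac12\sum T'^{\,k}_{ij}y_kx_ix_j .
\]
Both $\psi_1=\exp X_K\circ\exp X_{K'}$ and $\psi_2=\exp X_{K'}\circ\exp X_K$ are adapted.

Since $K$ is linear in $x$, the map $\exp X_K$ preserves $P_0$. In the chart given by this map, the Christoffel symbols of $\nabla$ vanish at $0$, and the stable leaf of $0$ is $x=O(|y|^3)$. The map $\exp X_{K'}$ fixes $\{x=0\}$ pointwise and tilts $P_0$ there by a linear function of $y$. So along the leaf, $P_{\psi_1}-P_0$ is linear in $y$ up to $O(|y|^3)$. By \eqref{divdiv}, $\D(P_{\psi_1}-P_0)(0)=0$. Symmetrically, $\D'(P'_{\psi_2}-P_0')(0)=0$. Therefore
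\[
\Psi=\D'(P'_{\psi_1}-P'_{\psi_2})(0)=\pm\Delta^2\{K,K'\}.
\]
With summation over repeated indices,
\[
\{K,K'\}=\partial_xK\cdot\partial_yK'-\partial_yK\cdot\partial_xK'
=-\tfrac14T^{ij}_kT'^{\,k}_{lm}x_lx_my_iy_j+T^{ij}_kT'^{\,l}_{im}x_kx_my_jy_l .
\]
Now $\Delta^2(x_lx_my_iy_j)=2(\delta_{li}\delta_{mj}+\delta_{lj}\delta_{mi})$. So the two terms contribute $-\langle T,T'\rangle$ and $2\langle T,T'\rangle+2\langle\tr T,\tr T'\rangle$.
\end{proof}

\begin{proposition}\label{transfer}
Assume (e), and take a Darboux chart on a section at a closed geodesic, with $E^u$ and $E^s$ the coordinate planes at the origin. Near the origin there are continuous functions $u,u'$, uniformly smooth along stable and unstable leaves respectively, and a smooth function $\tilde f$, such that $u+u'=-\Psi(P_0,P_0')$ and
\[
u\circ F-u=\D(F^*P_0-P_0)-\tilde f,\qquad u'\circ F-u'=\D'(F^*P_0'-P_0')+\tilde f .
\]
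\end{proposition}

\begin{proof}
By Lemma~\ref{period} and the Liv\v sic theorem, $c-f=Xw$ with $w$ continuous. For $q_1,q_2$ on one strong stable leaf,
\[
w(q_1)-w(q_2)=\int_0^\infty\big((c-f)(\varphi^tq_2)-(c-f)(\varphi^tq_1)\big)\,dt .
\]
Differentiating under the integral shows that $w$ is uniformly smooth along weak stable leaves. The continuous function $w'=-\Psi(P,P')-w$ satisfies $Xw'=c'+f$. So it is uniformly smooth along weak unstable leaves.

On the section put $u=w-\D(P-P_0)$ and $u'=w'-\D'(P'-P_0')$. Let $\tilde f$ be the integral of $f$ up to the first return. The three identities follow from the definitions of $\Psi$, $c$ and $c'$.
\end{proof}

\section{The invariant foliations in normal form coordinates}\label{sec:foliations}

In this section we fix a closed geodesic $\gamma$ with
\begin{equation}\label{good}
a<b,\qquad b^4<a^5,
\end{equation}
and use the coordinates of Proposition~\ref{data}(3). The variables $x,y$ range over small balls, preserved by $A^{-1}$ and $A^{-T}$ respectively. We abbreviate $B(x)=B(x,0)$, $T(x)=T(x,0)$ and $T'(y)=T'(0,y)$.

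The group $GL(V)$ acts on $\TT$. Let $V_-,V_+\subset V$ be the sums of the generalized eigenspaces of $A$ with eigenvalues of modulus $a$ and $b$. On $\TT$, the eigenvalues of $A^{-1}$ have moduli between $a/b^2$ and
\[
\mu=b/a^2,\qquad\text{where}\quad a^{-1}<\mu<1 .
\]
The modulus $\mu$ corresponds to $\TT_*=V_+^*\otimes\Sym^2V_-$. Let $T_*$ be the component of $T$ in $\TT_*$, and $T'_*$ the component of $T'$ in the dual space $\TT_*'=V_+\otimes\Sym^2V_-^*$.

We write $\phi=O[\nu]$ if $\phi(A^{-k}x)=O((\nu+\epsilon)^k)$ as $k\to\infty$, uniformly in $x$, for every $\epsilon>0$. We use the same notation for sequences. We will use repeatedly the following consequence of iteration. Suppose $\phi$ is bounded and, for every $\epsilon>0$, in a suitable norm,
\begin{equation}\label{iterate}
|\phi(x)|\le(\nu+\epsilon)|\phi(Ax)|+O[\nu]\qquad\text{for small }x.
\end{equation}
Then $\phi=O[\nu]$.

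\subsection{Estimates along the unstable axis}

\begin{lemma}\label{est}
We have $B=O[a^{-2}]$, $T=O[\mu]$, $\tr T=O[a^{-1}]$, and $T-T_*=O[\nu]$ for some $\nu<\mu$. Moreover $T_*(Ax)=A\cdot T_*(x)$.

Write $\sigma(x,y)=x+B(x)y+R(x,y)$. Uniformly in $y$, the function $R$ and its $y$-derivatives are $O[a^{-3}]$, while $\partial_xR$ and its $y$-derivatives are $O[\mu/a]$.
\end{lemma}

\begin{proof}
Invariance of $E^s$ gives $B(Ax)=AB(x)A^T+Q(x)$. Differentiating,
\begin{equation}\label{Trec}
T(Ax)=A\cdot T(x)+q(x),
\end{equation}
where $q\colon V\to\TT$ is linear and $S$-equivariant. Since $\mu>a^{-1}$, the map $q$ has no component in $\TT_*$. The first assertions follow from \eqref{iterate}.

Put $\bar y=A^{-T}y+f_2(\sigma,y)$, where $\sigma=\sigma(x,y)$. Invariance of the leaves reads $A\sigma+f_1(\sigma,y)=\sigma(Ax,\bar y)$, that is,
\[
AR(x,y)=R(Ax,\bar y)+\mathcal E,\qquad
\mathcal E=Q(x)A^{-T}y-f_1(\sigma,y)+B(Ax)f_2(\sigma,y).
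\]
Both $R$ and $\partial_xR$ are $O(|y|^2)$. Measure such functions by $\|R(x)\|=\sum_{j=2}^m\sup_y|\partial_y^jR(x,y)|$, for any fixed $m\geq2$.

We have $\bar y=0$ at $y=0$, and $\bar y\to A^{-T}y$ in $C^m$ as $x\to0$. So substituting $\bar y$ multiplies this norm by at most $a^{-2}+\epsilon$, in norms adapted to $A$. By the form of $f_1$ and $f_2$,
\[
\|\mathcal E\|\le O[a^{-3}]+o(1)\|R(x)\| .
\]
Thus \eqref{iterate} gives $\|R\|=O[a^{-3}]$.

Now differentiate the equation in $x$. The term $\partial_xR(Ax,\bar y)A$ acquires an extra factor of at most $b+\epsilon$. The term $\partial_yR(Ax,\bar y)\,\partial_x\bar y$ is $O[a^{-3}]$. Finally $\|\partial_x\mathcal E\|\le O[\mu/a]+o(1)\|\partial_xR(x)\|$. Since $b/a^3=\mu/a$, \eqref{iterate} applies again.
\end{proof}

\subsection{An orthogonality relation}

\begin{proposition}\label{orth}
If (e) holds, then $\langle T_*(x),T'_*(y)\rangle=0$ for all $x,y$.
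\end{proposition}

\begin{proof}
Take $u,u'$ from Proposition~\ref{transfer}, and let $v(x)=\partial_y[u(\sigma(x,y),y)]_{y=0}$. With $Z=F^*P_0-P_0$,
\[
A^{-1}v(Ax)-v(x)=\partial_y\big[(\D Z-\tilde f)(\sigma(x,y),y)\big]_{y=0}.
\]
The slope $Z_0$ of $F^*P_0$ is smooth and is $O(|y|^2)$. By \eqref{diff}, $Z=Z_0(\sigma,y)+O(|y|^4)$ along each leaf. Since $Z$ vanishes to second order at $y=0$, its third covariant derivative there involves the Christoffel symbols $T(x)$ but none of their derivatives. So the right side is a smooth function of $(x,B(x),T(x))$, and hence a constant plus $O[\mu]$. By \eqref{iterate}, $v-v(0)=O[\mu]$.

Fix $x,y$, and put $x_k=A^{-k}x$ and $y_k=(A^{-T})^ky$. Let $z_k$ be the intersection of the stable leaf of $(x_k,0)$ with the unstable leaf of $(0,y_k)$. By Lemma~\ref{est}, $z_k=(x_k,y_k)+O[a^{-2}]$. For a function $\phi$ write
\[
\Box\phi=\phi(z_k)-\phi(x_k,0)-\phi(0,y_k)+\phi(0,0).
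\]
Taylor expansion along the two stable sides gives
\[
\Box u=\langle v(x_k)-v(0),y_k\rangle+O[a^{-2}]=O[\mu/a].
\]
Symmetrically $\Box u'=O[\mu/a]$. Hence $\Box\Psi(P_0,P_0')=O[\mu/a]$.

We now evaluate this quantity by Lemma~\ref{Psi}. At all four corners the error term is $O[a^{-2}]$, by Lemma~\ref{est}. On the axes the main term vanishes, by Lemma~\ref{period}. Since $T$ is Lipschitz along stable leaves, $T(z_k)=T(x_k)+O[a^{-1}]$. Likewise $T'(z_k)=T'(y_k)+O[a^{-1}]$. The product of the traces is $O[a^{-2}]$. Therefore $\langle T(x_k),T'(y_k)\rangle=O[\mu/a]$.

Since $\mu/a<\mu^2$, Lemma~\ref{est} gives
\[
\langle A^{-2k}\cdot T_*(x),T'_*(y)\rangle=\langle T_*(x_k),T'_*(y_k)\rangle=O[\nu]\qquad\text{for some }\nu<\mu^2 .
\]
The left side satisfies a linear recurrence whose roots all have modulus $\mu^2$. So it vanishes for every $k\ge0$.
\end{proof}

\subsection{The holonomy group}
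Lift the section to an open set in the space of oriented geodesics of the universal cover $\tilde N$. The group $\Gamma=\pi_1(N)$ acts on this space by smooth symplectic maps preserving both foliations. The origin becomes a geodesic with backward and forward endpoints $p^-,p^+$, and $F$ becomes an element of $\Gamma$.

Taking forward endpoints identifies the unstable leaf of the origin with $\partial\tilde N\setminus\{p^-\}$. Extending the coordinate $x$ equivariantly identifies this leaf with $V$. So $\Gamma$ acts on $\partial\tilde N=V\cup\{\infty\}$ by maps $h_g$, with $h_F=A$. They are $C^1$ away from $\infty$ and its preimage, because the stable foliation is $C^1$. Every orbit of this action is dense.

Since $\Gamma$ is torsion free, no element sends $p^+$ to $p^-$. Thus $g$ maps a point $(0,y_g)$ of the stable leaf of the origin to the point $(x_g,0)$ of its unstable leaf, where $x_g=h_g(0)$. Put $\ell_g=dh_g(0)$. Let $L\subset GL(V)$ be the Zariski closure of the group generated by all $\ell_g$, and let $\hh$ be its Lie algebra.

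The chain rule gives $dh_g(x_{g_1})=\ell_{gg_1}\ell_{g_1}^{-1}$. By density, $dh_g(x)\in L$ wherever it is defined. Since $g$ is symplectic, $\ell'_{g^{-1}}=\ell_g^T$, so $L'=L^T$.

The next lemma is a simple case of Foulon's theorem on foliations of spheres \cite{Fo}.

\begin{lemma}\label{irred}
The algebra $\hh$ acts irreducibly on $V$.
\end{lemma}

\begin{proof}
Let $U$ be a proper nonzero invariant subspace, and choose $g$ with $h_g(\infty)\ne\infty$. The set $V\setminus\{h_g^{-1}(\infty)\}$ is connected, as $n\ge2$. So $dh_g(x)$ stays in one component of $L$, and $U_1=dh_g(x)U$ does not depend on $x$. Each translate of $U$ avoiding $h_g^{-1}(\infty)$ is mapped into a translate of $U_1$. Letting $x\to\infty$ shows that the latter contains $h_g(\infty)$. Thus $h_g$ maps an open set into $h_g(\infty)+U_1$, which is impossible.
\end{proof}

Call $g$ \emph{small} if $x_g$ and $y_g$ lie in the interiors of our balls. The element $F^{-k}gF^{-k}$ is small for large $k$. So $L$ is the Zariski closure of the group generated by $A$ and the $\ell_g$ with $g$ small. The vectors $y_g$ with $g$ small span $V^*$: the points $y_g$ are dense, and replacing $g$ by $F^{-k}g$ does not change $y_g$.

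For $w\in\TT$ and $y\in V^*$, let $wy$ denote the endomorphism $v\mapsto w(v)y$ of $V$.

\begin{lemma}\label{homoclinic}
For small $g$ there are a linear map $\Lambda_1$ and an affine map $\Lambda_2$ with
\begin{align}
\ell_g^{-1}dh_g(x)&=1+T(x)y_g+\Lambda_1(x)+O[\mu^2],\label{E1}\\
T(h_g(x))&=\ell_g\cdot T(x)+\Lambda_2(x)+O[\mu^2].\label{E2}
\end{align}
Moreover $h_g(x)=x_g+\ell_gx+O[a^{-2}]$.
\end{lemma}

\begin{proof}
Note that $a^{-2}<\mu/a<\mu^2$. Near $(0,y_g)$, the preimage under $g$ of the unstable axis is a smooth graph $y=\eta(\bar x)$. Write $g(\bar x,\eta(\bar x))=(G(\bar x),0)$, with $G$ smooth. Then $h_g(x)=G(\bar x)$, where
\[
\bar x=\sigma(x,\eta(\bar x))=x+B(x)\eta(\bar x)+R(x,\eta(\bar x)).
\]
By Lemma~\ref{est}, $\bar x=x+O[a^{-2}]$ and $d\bar x/dx=1+T(x)y_g+O[\mu/a]$. This gives $dG(0)=\ell_g$, the expansion of $h_g$, and \eqref{E1}.

The slope of $E^s$ at $(\bar x,\eta(\bar x))$ is $s=B(x)+\partial_yR(x,\eta(\bar x))$. So
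\[
s=O[a^{-2}],\qquad ds/d\bar x=T(x)+O[\mu^2].
\]
We have $B(G(\bar x))=\mathcal M(\bar x,s)$, where the smooth function $\mathcal M$ describes the action of $Dg$ on slopes of Lagrangians. At $(0,y_g)$, the map $Dg$ acts on $E^s$, in the coordinate $\dot y$, by $\ell_g^{-T}$. Hence $\partial_s\mathcal M(0,0)\dot s=\ell_g\dot s\,\ell_g^T$. Differentiating in $\bar x$ gives
\[
T(h_g(x))\circ dG(\bar x)=\partial_{\bar x}\mathcal M(\bar x,s)+\partial_s\mathcal M(\bar x,s)\circ ds/d\bar x .
\]
Expanding the smooth functions at $(0,0)$ yields \eqref{E2}.
\end{proof}

Let $W\subset\TT$ be the common kernel of all functionals $\zeta$ for which $\zeta\circ T$ is a linear function of $x$. Then $W$ lies in the span of the values of $T$, and $T$ is linear modulo $W$.

\begin{lemma}\label{Winv}
The subspace $W$ is $L$-invariant, and $Wy\subset\hh$ for every $y\in V^*$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the finite-dimensional space spanned by the linear functions and the components of $T$. By \eqref{Trec}, composition with $A^{-1}$ preserves $\mathcal F$, and all its eigenvalues there have modulus at least $a/b^2$. The inequality $b^4<a^5$ says exactly that $\mu^2<a/b^2$. Hence
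\begin{equation}\label{gap}
\text{an element of $\mathcal F$ which is $O[\mu^2]$ is zero.}
\end{equation}

By \eqref{Trec}, $W$ is $A$-invariant. Suppose that $\zeta\circ T$ is linear and $g$ is small. Then $\zeta(T(h_g(x)))$ is affine up to $O[a^{-2}]$. By \eqref{E2} and $T(0)=0$, the function $\zeta(\ell_g\cdot T(x))$ is linear up to $O[\mu^2]$. By \eqref{gap} it is linear. So $W$ is invariant under $\ell_g$, and therefore under $L$.

The left side of \eqref{E1} lies in $L$ and equals $1+O[\mu]$. So it lies in $1+\hh$ up to $O[\mu^2]$. If a functional $\zeta$ vanishes on $\hh$, it follows from \eqref{gap} that $\zeta(T(x)y_g)$ is linear. Thus $Wy_g\subset\hh$, and the $y_g$ span $V^*$.
\end{proof}

\section{Rigidity for geodesic flows}\label{sec:rigidity}

The following lemma is a variant of Hasselblatt's bootstrap \cite{Has2}.

\begin{lemma}\label{boot}
If $E^s$ is smooth along the weak unstable leaf of a closed geodesic $\gamma$, in a neighborhood of $\gamma$, then $E^s$ is smooth on $M$.
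\end{lemma}

\begin{proof}
The bounded section $Z=E^s-P'$ of $\Sym^2E^u$ satisfies $Z=\varphi^t_*Z+(\varphi^t_*P'-P')$. The last term is uniformly smooth along unstable leaves. So $Z$ is smooth along the whole weak unstable leaf of $\gamma$.

Apply $\nabla'^j$ to this equation. On $(E^{u*})^{\otimes j}\otimes\Sym^2E^u$, the map $\varphi^t_*$ has norm $O(e^{(2\kappa-j)t})$. This is less than $1$ for $j\ge4$ and large $t$. Iterating from a neighborhood of $\gamma$ bounds $\nabla'^jZ$ on the whole leaf for each $j\ge4$. Interpolation bounds the lower derivatives.

The leaf is dense in $M$. By the Arzel\`a--Ascoli theorem, $Z$ is uniformly smooth along all unstable leaves. Since $E^s$ is also uniformly smooth along weak stable leaves, Journ\'e's lemma shows that it is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If (a) holds, the space of oriented geodesics of $\tilde N$ is an affine symmetric space. The exponential map of its invariant connection linearizes each Poincar\'e map, so (b) holds. Lemma~\ref{easy} gives (b)$\Rightarrow$(c)$\Rightarrow$(d), and (d)$\Rightarrow$(e) is trivial.

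Assume (e), and suppose that the curvature is not constant. Strict $1/4$-pinching then shows that $N$ is not locally symmetric. By Theorem~\ref{BFL}, the splitting is not smooth. The flip $v\mapsto-v$ exchanges $E^s$ and $E^u$, so neither bundle is smooth.

\emph{Step 1: some closed geodesic satisfies \eqref{good}.} Let $m_k$ be the equilibrium state of the potential $-k\operatorname{dist}(\cdot,\gamma_0)$. The variational principle gives $\int\operatorname{dist}(\cdot,\gamma_0)\,dm_k\le h_{\rm top}/k$. So $m_k$ converges to the invariant probability measure on $\gamma_0$. The exponent $\lambda_+$ is upper semicontinuous and $\lambda_-$ is lower semicontinuous. Hence $\lambda_+(m_k)<\frac54\lambda_-(m_k)$ for large $k$.

By Theorem~\ref{Butler}(1), $\lambda_-(m_k)<\lambda_+(m_k)$. Theorem~\ref{Butler}(2) now gives the required geodesic. We apply Section~\ref{sec:foliations} to it.

\emph{Step 2: $W$ contains a nonzero element $\xi\otimes s$, with $\xi\in V^*$ and $s\in\Sym^2V$.} Otherwise the constant coefficient operator $B\mapsto dB\bmod W$ has injective symbol. It sends $B(x)$ to a linear function. By elliptic regularity $B(x)$ is smooth, and by Lemma~\ref{boot} so is $E^s$. This is a contradiction. In the same way $W'$ contains a nonzero element of $V\otimes\Sym^2V^*$ of the form $e\otimes s'$.

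\emph{Step 3: the algebra $\hh$.} By Step 2 and Lemma~\ref{Winv}, $\hh$ contains a real matrix of rank one. So it commutes with no complex structure on $V$. By Lemma~\ref{irred}, its complexification is irreducible, and Theorem~\ref{Cartan} applies. We complexify all spaces from now on.

By Proposition~\ref{orth}, the projections of $W$ to $\TT_*$ and of $W'$ to $\TT_*'$ are orthogonal. We contradict this in both cases of Theorem~\ref{Cartan}.

Suppose $\hh\supset\mathfrak{sl}(V)$. Then $\TT$ is the sum of two non-isomorphic irreducible modules: the trace-free tensors, and the maps $v\mapsto v\odot e$ with $e\in V$. For $e\ne0$ the latter maps have rank $n\ge2$, so $\xi\otimes s$ is not one of them. Hence $W$ contains all trace-free tensors. Since $a<b$, these include $\TT_*$. Likewise $W'\supset\TT_*'$. But $\TT_*$ and $\TT_*'$ are nonzero and dual to each other.

Suppose $\hh$ is $\mathfrak{sp}$ or $\mathfrak{csp}$ for a form $\varpi$, with $n\ge4$. Write $e^\flat=\varpi(e,\cdot)$. The rank-one elements of $\hh$ are the multiples of the maps $v\mapsto e^\flat(v)e$. By Lemma~\ref{Winv}, $\xi\otimes s$ is a multiple of $e^\flat\otimes e^2$ for some $e\ne0$. The symplectic group is transitive on nonzero vectors, so $W$ contains $e^\flat\otimes e^2$ for every $e$. Likewise $W'$ contains $e\otimes(e^\flat)^2$ for every $e$.

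The matrix $A$ normalizes $\mathfrak{sp}$, so it preserves $\varpi$ up to a scalar. Thus $e\mapsto e^\flat$ maps $V_-$ onto $V_+^*$ and $V_+$ onto $V_-^*$. Choose $e_\pm\in V_\pm$ with $\varpi(e_-,e_+)\ne0$. Then
\[
e_-^\flat\otimes e_-^2\in W\cap\TT_*,\qquad e_+\otimes(e_+^\flat)^2\in W'\cap\TT_*',
\]
and their pairing is $\varpi(e_-,e_+)^3\neq0$.

Both cases are impossible, so $N$ has constant curvature.
\end{proof}

\end{document}
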